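\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{abstract}
We prove that a closed oriented four-manifold which splits off a copy of $S^2\x S^2$, and whose signature is divisible by four, has a regular generalized complex structure of type one if and only if it is almost complex. The same holds for transversely holomorphic foliations by surfaces. There is no hypothesis on the fundamental group, and the conclusion concerns the given smooth structure. We first obtain a foliation with singularities from an achiral Lefschetz fibration. We then give it the holonomy of a Schottky group, which produces closed transversals of high genus, and use these to cancel the singular points without changing the manifold. As examples, we find regular generalized complex structures on simply connected four-manifolds which are neither complex nor symplectic, and on four-manifolds with any finitely presented fundamental group.
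\end{abstract}

\title{Existence of regular generalized complex structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A regular generalized complex structure (see \cite{Gualtieri,Hitchin}) determines a transversely holomorphic foliation with symplectic leaves, and Bailey \cite{Bailey} worked out which such foliations arise in this way. But which \emph{manifolds} carry one? Regular structures other than complex and symplectic ones first appear in dimension four, where they have type one. There Chen and Nie \cite{ChenNie} showed that Bailey's obstruction can always be removed by rescaling the leafwise form. So we are asking which closed four-manifolds have a transversely holomorphic foliation by surfaces.

One might expect the answer to be ``very few.'' Thurston's existence theorem for smooth foliations \cite{Thurston} rests on compactly supported holonomy, which has no holomorphic analogue. In dimension three, Brunella and Ghys \cite{Brunella96,Ghys} reduced the transversely holomorphic flows to a short list, and the nonsingular holomorphic foliations of compact complex surfaces are also classified \cite{Brunella97}. Further examples come from circle bundles and from cutting and pasting \cite{ChenNie,GGS}, but we know of no earlier simply connected example in dimension four apart from the two sphere bundles over the sphere. The many generalized complex four-manifolds which have been built by surgery \cite{CG,Torres} are of even type and are not regular. In the negative direction, Cavalcanti and Wensink \cite{CW} have found almost complex four-manifolds with no structure of type one and no stable structure.

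We show that this rigidity disappears in the presence of a single summand $S^2\x S^2$.

\begin{main thm}
Let $M$ be a closed, connected, oriented smooth four-manifold whose signature is divisible by $4$, and let $X=M\#(S^2\x S^2)$. The following are equivalent:
\begin{enumerate}
\item $X$ has an almost complex structure;
\item the Euler characteristic of $X$ is divisible by $4$;
\item $X$ has a transversely holomorphic foliation of complex codimension one;
\item $X$ has a regular generalized complex structure of type one.
\end{enumerate}
\end{main thm}

By Rokhlin's theorem, this settles the question for all spin four-manifolds with such a summand. It also shows that \emph{every} closed oriented four-manifold acquires a regular generalized complex structure after at most three blow-ups and two connected sums with $S^2\x S^2$. Odd signature is impossible for structures of type one. We do not treat signature $2$ modulo $4$, nor manifolds without the summand.

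\subsection*{Summary}

\subsubsection*{Section \ref{background}}
We recall how structures of type one are related to foliations, and reduce the Main Theorem to the implication from (2) to (3).

\subsubsection*{Section \ref{singular}}
We solve the problem with singularities. The solution is an achiral Lefschetz fibration of the kind found by Etnyre and Fuller \cite{EF} and Baykur \cite{Baykur}, with as many positive as negative critical points.

\subsubsection*{Section \ref{operations}}
We describe four operations on transversely holomorphic foliations. Three are modelled on familiar operations on symplectic and complex surfaces. The fourth removes two singular points which share a vanishing cycle.

\subsubsection*{Section \ref{surgery}}
We prove the lemmas on surgery which let us keep track of the diffeomorphism type.

\subsubsection*{Section \ref{construction}}
We remove the singularities. Each generator of a Schottky group gives a handle on a closed transversal, and along this handle we can carry one vanishing cycle onto another. The topology created in the process is then cancelled exactly.

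\subsubsection*{Section \ref{examples}}
We give examples, and comment on the remaining signatures.

\section{Structures of type one and foliations}\label{background}

\begin{notn}
Manifolds are smooth and oriented, and $\chi$ and $\sigma$ denote Euler characteristic and signature. We write $C=\CP^1$.
\end{notn}

\begin{defn}
By a \emph{foliation} of a four-manifold we always mean a transversely holomorphic foliation of complex codimension one. It is given by submersions $z$ to $\C$, defined on the sets of an open cover, which locally differ by holomorphic maps. A \emph{transversal} is a closed embedded surface transverse to the leaves; it is naturally a Riemann surface.
\end{defn}

A generalized complex structure of type one on a four-manifold is a line bundle of complex forms, locally generated by
\[
dz\wedge e^{B+i\omega}.
\]
Here the functions $z$ define a foliation, $B$ and $\omega$ are real $2$-forms, and $\omega$ is nondegenerate on the leaves. The integrability condition is that there be local generators which are closed for $d+H\wedge$, where $H$ is a fixed closed real $3$-form. In dimension four, every structure of odd type is of this kind \cite{Gualtieri}.

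We include a proof of the following known result, since it is short.

\begin{prop}[Chen and Nie \cite{ChenNie}]\label{chen nie}
Every foliation of a closed connected four-manifold comes from a generalized complex structure of type one.
\end{prop}

\begin{proof}
Choose a metric which, on the orthogonal complement of the leaves, is compatible with the transverse complex structure. Let $\nu$ and $\omega_0$ be the transverse and leafwise area forms, and let $*$ be the leafwise Hodge star. As in \cite[Section 3]{Bailey}, forms have a tridegree $(i,j;k)$, and $d$ has components $\del$, $\bar\del$ and $d_S$ of degrees $(1,0;0)$, $(0,1;0)$ and $(0,0;1)$. For a real function $u$, put
\[
H_u=i(\del-\bar\del)(u\omega_0)-\nu\wedge *d_Su .
\]
This is a real form, and $H_u+i\,d(u\omega_0)$ has no component of degree $(0,1;2)$. All other $3$-forms are annihilated by $dz$, so $dz\wedge e^{iu\omega_0}$ is closed for $d+H_u\wedge$.

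It remains to find $u>0$ with $dH_u=0$, which is Bailey's condition (A). Write $dH_u=(Lu)\,\nu\wedge\omega_0$. The real operator $L$ has the principal symbol of the Laplacian, so by the Krein--Rutman theorem it has a positive eigenfunction $u$. Since $\int dH_u=0$, the eigenvalue is zero.
\end{proof}

Thus (3) and (4) of the Main Theorem are equivalent. A foliation splits the tangent bundle into two oriented plane bundles, so (3) implies (1). An almost complex structure satisfies $2\chi+3\sigma=c_1^2\equiv\sigma \pmod 8$, that is,
\begin{equation}\label{congruence}
\chi+\sigma\equiv0\pmod 4 .
\end{equation}
So (1) implies (2).

\section{Problem statement and singular solution}\label{singular}

What is left to prove is the following.

\begin{thm}\label{existence}
Let $M$ be a closed connected four-manifold with $\sigma(M)\equiv0$ and $\chi(M)\equiv2$ modulo $4$. Then $M\#(S^2\x S^2)$ has a foliation.
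\end{thm}

An \emph{achiral Lefschetz fibration} $Y\to C$ has finitely many critical points, with distinct values, each modelled on $(z_1,z_2)\mapsto z_1z_2$. A critical point is \emph{positive} or \emph{negative} according to the orientation of this chart. Away from the critical points the fibres form a foliation, and it will be our first approximation.

\begin{defn}
A \emph{frame} in a surface is a quadruple of simple closed curves $k_1,\dots,k_4$ such that $k_1$ and $k_2$ meet transversally in one point, as do $k_3$ and $k_4$, and there are no other intersections.
\end{defn}

By the classification of surfaces, any two frames in a connected surface are related, as unoriented curves, by an orientation-preserving diffeomorphism which is the identity near the boundary.

\begin{prop}\label{fibration}
Let $M$ be a closed connected four-manifold with $\sigma(M)\equiv0\pmod4$. Then $M=Y\cup(S^1\x D^3)$, where $Y\to C$ is an achiral Lefschetz fibration with the following properties.
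\begin{enumerate}
\item The fibre $F$ is connected with one boundary circle, and on $\del Y=S^1\x C$ the fibration is the projection.
\item There are $m$ positive and $m$ negative critical points, for some $m$.
\item There is a disc $\Delta\subset C$ of regular values, and a system of disjoint arcs from the critical values to $\Delta$, such that each vanishing cycle is the last curve of a frame in $F$ consisting of vanishing cycles.
\end{enumerate}
\end{prop}

Property (1) alone is due to Etnyre and Fuller \cite{EF} and Baykur \cite{Baykur}. To obtain (2) we use convex hypersurfaces, in the manner of Breen \cite{Breen}.

\begin{proof}
There is an integral lift $c$ of $w_2(M)$ with $c^2=3\sigma(M)$. Indeed, for an indefinite unimodular form, the classification shows that every integer congruent to $\sigma$ modulo $8$ is the square of a characteristic vector. A definite intersection form is diagonal \cite{Donaldson}, of rank $4j$ say, and we take $j$ coordinates equal to $3$ and the others equal to $1$.

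Let $\xi$ be the sum of a trivial complex line bundle and one with first Chern class $c$. The bundles $\xi\oplus\R$ and $TM\oplus\R$ have the same $w_2$, $w_4$ and $p_1$, so they are isomorphic \cite{DW}. By Gromov's theorem for open manifolds \cite{Gromov}, $M\x\R$ has a cooriented contact structure whose hyperplane bundle is isomorphic to $\xi$.

Honda and Huang \cite{HH,EP} proved that a closed cooriented hypersurface in a contact manifold is isotopic to a convex one whose positive and negative regions are Weinstein. Hence $M=X_+\cup X_-$, where $X_+$ and $-X_-$ are Weinstein domains with the same contact boundary. Each component of such a domain has connected boundary, so $X_+$ and $X_-$ are connected. Counting the zeros of the characteristic foliation gives the usual formula
\[
\chi(X_+)-\chi(X_-)=\langle c_2(\xi),[M]\rangle=0 .
\]

A four-dimensional Weinstein domain has a positive Lefschetz fibration over the disc, with homologically nontrivial vanishing cycles, whose boundary open book supports the contact structure \cite{LP,AO,Plamenevskaya}. We may \emph{stabilize} it along any properly embedded arc in the fibre: we attach a band at the ends of the arc, and add a vanishing cycle which follows the arc and the band. This leaves the total space unchanged. By Giroux's theorem \cite{Giroux}, after stabilization the open books of $X_+$ and $-X_-$ agree. From now on we stabilize both sides at once, and we first arrange that the page $F$ has connected boundary.

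Removing a neighbourhood $S^1\x D^3$ of the binding from $M$ leaves a fibration satisfying (1). The number of critical points in $X_\pm$ is $\chi(X_\pm)-\chi(F)$, which gives (2).

For (3), take $\Delta$ about a point of the equator. Every vanishing cycle $v$ is now nonseparating, so some arc crosses it exactly once. Stabilize along this arc, and then along the cocore of the new band. The boundary is again connected. The first new vanishing cycle meets $v$ once, and the second meets the first once. Do this for each of the original cycles $v$. Finally, make the same double stabilization along two small boundary-parallel arcs. Every vanishing cycle now meets another in exactly one point, and one of the last two pairs completes these to a frame.
\end{proof}

If $F$ has genus $h$, then $\chi(M)=2-4h+2m$. So under the hypotheses of Theorem \ref{existence}, the number $m$ is even.

\section{Operations on foliations}\label{operations}

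In this section $X$ is a four-manifold with a foliation on the complement of finitely many points. The first three operations take place away from these points.

\subsection{Adding genus to the leaves}\label{adding genus}

Fix a compact surface $K$ of genus two with one boundary circle. We build it from a disc and four bands, so that the cores of the bands close up to a frame $k_1,\dots,k_4$. Let $k_l^*$ be the cocores.

If $S\subset X$ is a closed surface with framed normal bundle, put
\[
X(S)=\bigl(X\sm(S\x\mathring D^2)\bigr)\cup(S\x K).
\]
This is a fibre sum in the sense of Gompf \cite{Gompf}. When $S$ is a transversal, we choose the normal discs inside the leaves. The foliation then extends over $X(S)$, with leaves $\{s\}\x K$ in the new piece.

\subsection{Twisting}\label{twisting}

Let $E\subset C$ be a disc and $A$ a compact surface. Suppose that $X$ contains the product of $A$ with a neighbourhood of $\del E$, foliated by the projection to $C$. Let $\psi$ be a diffeomorphism of $A$ which is the identity near $\del A$. To \emph{twist} by $\psi$, we cut along $\del E\x A$ and glue $(z,a)$ on the side of $E$ to $(z,\psi(a))$ on the other side. The transverse coordinate is unchanged, so the result is foliated. For a Dehn twist this is Luttinger's surgery \cite{Luttinger}.

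\begin{rem}\label{untwist}
Suppose that the product extends to a smooth embedding of $E\x A$. Then the map which is $\mathrm{id}\x\psi$ on $E\x A$, and the identity elsewhere, is a diffeomorphism from the twisted manifold to the original one.
\end{rem}

\subsection{Logarithmic transformation}

The topological part of the next lemma is well known; compare \cite{BS}.

\begin{lem}\label{log}
Let $S^1\x B^3\subset X$ be a neighbourhood of a loop $\alpha$, and let $O\subset B^3$ be an unknot. Suppose that $T=S^1\x O$ is a transversal. Then one can replace a thin neighbourhood of $T$ by a new foliated copy of $D^2\x T^2$, so that the resulting manifold is obtained from $X$ by surgery on $\alpha$ and connected sum with $S^1\x S^3$. The meridian of $T$ represents the generator of $\pi_1(S^1\x S^3)$.
\end{lem}

\begin{proof}
Let $\eta$ be the pullback to $T\x\del D^2$ of a nonzero holomorphic $1$-form on the elliptic curve $T$. Choose linear angular coordinates in which the $\theta_1$-circles are homologous to $S^1\x\{\mathrm{pt}\}$. Then $\eta=\sum c_j\,d\theta_j$ with constant coefficients, and $c_1\ne0$ because these circles are essential in $T$.

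Glue in $D^2\x T^2$, with coordinates $w=|w|e^{i\theta_1}$, $\theta_2$ and $\theta_3$. The branches of
\[
w\exp\bigl(i(c_2\theta_2+c_3\theta_3)/c_1\bigr)
\]
are submersions which differ by constant factors, so they define a foliation. On the boundary their logarithmic derivative is $i\eta/c_1$. Thus the foliations on the two sides are transverse to the boundary and induce the same transversely holomorphic flow on it. They fit together along collars tangent to the leaves.

Write the exterior of $O$ in $B^3$ as a solid torus $V$ minus a ball. The core of $V$ is the meridian of $O$. We have replaced $S^1\x B^3$ by the exterior of a loop $S^1\x\{\mathrm{pt}\}$ in $\del(D^2\x V)=S^1\x S^3$. This loop is null-homotopic, so its exterior is $(D^2\x S^2)\#(S^1\x S^3)$.
\end{proof}

\subsection{Cancelling two singular points}\label{cancelling}

Suppose that $X$ contains a piece $Z$ which is foliated by an achiral Lefschetz fibration over a complex disc $U$, with annuli as fibres. Suppose there is one positive and one negative critical point, each having the core of the annulus as vanishing cycle. The two thimbles form the \emph{matching sphere}, and $Z\cong S^2\x D^2$ is a tubular neighbourhood of it.

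The monodromy around $\del U$ is trivial relative to the boundary of the annulus. We may therefore replace $Z$ by the product of $U$ with an annulus. This removes two singular points from the foliation. Its effect on the manifold is surgery on the matching sphere.

\section{Surgery on loops}\label{surgery}

Surgery on a loop replaces $S^1\x D^3$ by $D^2\x S^2$, and $\{0\}\x S^2$ is its \emph{belt sphere}. When we say that a manifold is obtained by surgery on certain loops, we mean with \emph{some} choice of framings. We use elementary handle theory freely \cite{GS}. In particular, a surgery on a loop is undone by surgery on any framed sphere which meets its belt sphere transversally in one point.

\begin{lem}\label{links}
Let $\ell_1,\dots,\ell_s$ and $\ell'_1,\dots,\ell'_s$ be two families of disjoint loops in a four-manifold. Suppose that each $\ell_t'$ is conjugate to $\ell_t^{\pm1}$ modulo the normal closure of $\ell_1,\dots,\ell_{t-1}$. Then any manifold obtained by surgery on the $\ell'_t$ can be obtained by surgery on the $\ell_t$.
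\end{lem}

\begin{proof}
Argue by induction. After the first $t-1$ surgeries, $\ell_t$ and $\ell_t'$ are homotopic up to orientation, and in dimension four homotopic loops are isotopic.
\end{proof}

\subsection{Tubes}

\begin{lem}\label{tube}
Let $S\subset X$ be a framed surface which meets a ball $B=B^3\x[-1,1]$ in $O\x[-1,1]$, where $O$ is an unknot with its Seifert framing. Let $S'$ be obtained by compressing this tube, so that $S'\cap B$ consists of two discs.

Then $X(S)$ is obtained from $X(S')$ by surgery on four loops $\ell_1,\dots,\ell_4$, lying in the part of $X(S')$ which replaces $B$. Within that part, $\ell_l$ is a product of conjugates of $k_l$, taken over one disc, and of $k_l^{-1}$, taken over the other. For $o\in O$, the belt sphere of $\ell_l$ meets the cylinder $\{o\}\x[-1,1]\x k_l$ transversally in one point.
\end{lem}

\begin{proof}
In $X(S)$ the ball is replaced by $Q\x[-1,1]$, where $Q$ is $\del(D^2\x K)$ minus a ball, and $\del D^2=O$. The spheres $\del(D^2\x k_l^*)$ exhibit $Q$ as a boundary sum of four copies of $S^2\x[0,1]$, with four $1$-handles attached. Surgery on these spheres, placed in $Q\x\{0\}$, therefore turns $Q\x[-1,1]$ into a $1$-handlebody.

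In $X(S')$ the ball is replaced by a boundary sum of two copies of $D^2\x K$. This is a $1$-handlebody with the same boundary. By the theorem of Laudenbach and Po\'enaru \cite{LaudenbachPoenaru}, the two are diffeomorphic relative to the boundary.

Reversing the surgeries, we obtain the loops $\ell_l$ as the meridians of the four spheres. The cylinder $\{o\}\x[-1,1]\x k_l$ meets the $l$th sphere once and misses the others. So $\ell_l$ is a product of conjugates of its two boundary curves, as claimed.
\end{proof}

\subsection{Sliding a frame}

\begin{lem}\label{slide}
Let $k_1,\dots,k_4$ be a frame in a connected compact surface $A$, and let $\theta:\pi_1(A)\to G$ be a homomorphism which kills all four curves. Let $\delta_1,\dots,\delta_4$ lie in the image of $\theta$. Then there is a diffeomorphism $\phi$ of $A$, equal to the identity near $\del A$, such that $\theta(\phi(k_l))$ is conjugate to $\delta_l^{\pm1}$ modulo the normal closure of $\delta_1,\dots,\delta_{l-1}$. If $\delta_4=1$, we may take $\phi(k_4)=k_4$.
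\end{lem}

\begin{proof}
Each $\delta_l$ is represented by a loop which avoids the frame, since $\theta$ is trivial on the two handles which the frame spans. Cut $A$ along the curve which meets $k_l$. Drag one of the two new boundary circles around the loop representing $\delta_l$, avoiding the other handle, and reglue.

This gives a diffeomorphism $s_l$ which fixes the other three curves of the frame. On the cut surface it becomes isotopic to the identity when the dragged circle is capped off, and it multiplies the arc $k_l$ by the loop. Since $\theta$ kills the dragged circle, $\theta(s_l(k_l))$ is conjugate to $\delta_l^{\pm1}$, and $\theta\circ s_l$ agrees with $\theta$ modulo the normal closure of $\delta_l$. Take $\phi=s_1s_2s_3s_4$, omitting $s_4$ if $\delta_4=1$.
\end{proof}

\subsection{Recognizing the stabilization}

Let $M=Y\cup(S^1\x D^3)$ and $F$ be as in Proposition \ref{fibration}.

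\begin{lem}\label{recognition}
Let $\Sigma$ be a compact connected surface with one boundary circle, and let $\rho:\Sigma\to F$ restrict to the identity on the boundary. Let $u_1,\dots,u_{2n}$ be a standard basis of $\pi_1(\Sigma)$, based on the boundary. Then surgery on $Y\cup(C\x\Sigma)$ along the loops $u_t\,\rho(u_t)^{-1}$, with any framings, gives $M\#(S^2\x S^2)$.
\end{lem}

\begin{proof}
Attach $\Sigma\x D^3$ to $M\x[0,1]$ along $S^1\x D^3\x\{1\}$. This amounts to attaching a $1$-handle for each $u_t$, followed by one $2$-handle, and the new boundary is $Y\cup(C\x\Sigma)$. Now attach $2$-handles along the loops $u_t\,\rho(u_t)^{-1}$, and call the resulting cobordism $W$. These handles cancel the $1$-handles, so $W$ is $M\x[0,1]$ with a single $2$-handle.

The map $\rho$ extends to a retraction $p:W\to M$. Hence the remaining handle is attached along a null-homotopic loop, and the new boundary is the connected sum of $M$ with a sphere bundle over the sphere.

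Choose the null-homotopy so that, together with the core of the handle, it forms a sphere $s$ with $p_*[s]=0$. The bundle is trivial if $w_2(W)$ vanishes on $s$. The closed surface $\hat F=F\cup(\{\mathrm{pt}\}\x\Sigma)$ generates $H_2(W,M)$, and $p_*[\hat F]=0$ because $p$ maps $\hat F$ into $F$. So $[\hat F]=\pm[s]$. Since $\hat F$ has trivial normal bundle, $w_2(W)$ does vanish on this class.
\end{proof}

\section{Removing the singularities}\label{construction}

We now prove Theorem \ref{existence}. Take $Y$, $F$, $\Delta$ and $m$ from Proposition \ref{fibration}, let $h$ be the genus of $F$, and recall that $m$ is even. We identify the part of $Y$ over $\Delta$ with $\Delta\x F$, compatibly with the trivialization of $\del Y$. Choose an integer $r\ge\max(h,m)$ and put $g=r+2+m/2$. Then
\begin{equation}\label{count}
g\ge\max(m,2)\qquad\text{and}\qquad 2g-m=2r+4 .
\end{equation}

\subsection{Schottky holonomy}

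Choose disjoint closed round discs $E_i,E_i'$ in the interior of $\Delta$, for $1\le i\le g$, and smaller concentric discs $D_i,D_i'$. Let $\gamma_i$ be a M\"obius transformation taking $D_i$ onto the closure of $C\sm D_i'$. Prolong the vanishing arcs disjointly inside $\Delta$, so that for $i\le m$ the arc from the $i$th positive critical value ends on $\del E_i$, and the arc from the $i$th negative one ends on $\del E_i'$. Otherwise the arcs avoid the discs. Let $v_i,w_i\subset F$ be the corresponding vanishing cycles.

Let $\Sigma$ be the boundary sum of surfaces $\Sigma_0$ of genus $r$ and $\Sigma_1$ of genus $g$, each with one boundary circle. In $\Sigma_1$ choose disjoint pairs of simple closed curves $\alpha_i,\beta_i$, each pair meeting once. Choose points $x_i\in\alpha_i\sm\beta_i$. Choose also an embedded wedge of loops $\alpha_i^\circ$ at a point $x_0$, disjoint from all the $\alpha_j$, where $\alpha_i^\circ$ runs parallel to $\alpha_i$, crosses $\beta_i$ once, and misses the other $\beta_j$.

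Cutting $\Sigma$ along the $\beta_i$ gives a connected surface $P$ with new boundary circles $\beta_i,\beta_i'$. Let $R$ be obtained from $C\x P$ by gluing $C\x\beta_i$ to $C\x\beta_i'$, using $\gamma_i$ on the first factor. This is a flat bundle over $\Sigma$, foliated by the horizontal leaves. It is smoothly trivial relative to its boundary, since each $\gamma_i$ is isotopic to the identity. The closed manifold
\[
X_0=Y\cup R
\]
is foliated away from the $2m$ critical points.

\subsection{The transversals}

Let $\Phi$ be the complement in $C$ of the interiors of all the $D_i$ and $D_i'$. Define $\kappa:\Phi\to P$ as follows. It equals $x_0$ outside the discs $E_i,E_i'$ and near their boundaries. As we cross the annulus from $\del E_i$ to $\del D_i$, it runs along $\alpha_i^\circ$ from $x_0$ to $\beta_i$. As we cross from $\del E_i'$ to $\del D_i'$, it runs along the other half of $\alpha_i^\circ$ to $\beta_i'$. The boundary circles of the graph of $\kappa$ are identified in pairs in $R$, and we choose the parametrizations so that the resulting closed surface $S$ is smooth. It has genus $g$. It is a transversal, being locally a graph over $C$.

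The same construction, using only the discs $D_i,D_i'$ and the loop $\alpha_i$ based at $x_i$, gives a transversal torus $T_i$. These $g+1$ surfaces are disjoint, since they lie over disjoint subsets of $\Sigma$. We frame $S$ by a trivialization of $T\Sigma$.

\begin{lem}\label{position}
\begin{enumerate}
\item Each $T_i$ is in the position of Lemma \ref{log} with respect to a lift of $\alpha_i$, inside a thin neighbourhood of the part of $R$ over $\alpha_i$.
\item The surface $S$ has $2g$ tubes as in Lemma \ref{tube}, one over the interior of each $E_i$ and each $E_i'$. Compressing them all gives spheres $C_0,C_1,\dots,C_g$, which are simultaneously isotopic to fibres of $R\to\Sigma$. The two tubes over $E_i$ and $E_i'$ join $C_0$ to $C_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The transformation $\gamma_i$ is loxodromic. In a suitable coordinate, the part of $R$ over $\alpha_i$ is the quotient of $C\x\R$ by $(z,s)\mapsto(\lambda z,s+1)$, with $|\lambda|\neq1$. There $T_i$ is the graph of a function on $\C^*$ satisfying $s(\lambda z)=s(z)+1$. Such functions form a convex set. So $T_i$ is isotopic to the graph of $\log|z|/\log|\lambda|$, which bounds a solid torus about the loop $z=0$.

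(2) Take a point $x$ of $\alpha_i^\circ$ near $x_0$, on the half leading to $\beta_i$. Over $x$, the surface $S$ is a circle in $E_i\x\{x\}$, and this circle bounds a disc in $E_i\x\{x\}$ whose interior misses $S$. Near this disc we are in the situation of Lemma \ref{tube}, with the interval running along $\alpha_i^\circ$. The same holds for $E_i'$.

After compression, one component $C_0$ is the graph of a map from $C$ to a small neighbourhood of $x_0$ in the wedge. The component $C_i$ lies over an arc of $\alpha_i^\circ\sm\{x_0\}$. Trivialize $R$ over this arc. Since $\gamma_i$ exchanges inside and outside, the two capping discs of $C_i$ lie on opposite sides of its tube, so $C_i$ is isotopic to the graph of a map from $C$ to the arc. The images of these $g+1$ maps lie in disjoint contractible sets.
\end{proof}

After an isotopy supported over the interiors of the discs $E_i,E_i'$, we may take $C_0=C\x\{x_0\}$ when studying the compressed surface.

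\subsection{A foliation without singularities}

Let $X_1$ be obtained from $X_0$ by applying Lemma \ref{log} to every $T_i$, and adding genus along $S$ as in Section \ref{adding genus}.

For each $i$, form a connected surface $A_i$ from $F\cup P$ as follows. Remove thin neighbourhoods of $\alpha_i$, of the part of $\alpha_i^\circ$ away from $x_0$, and of the points $x_j$ with $j\neq0,i$. Then replace a small disc about $x_0$ by $K$. The manifold $X_1$ contains the foliated product of $A_i$ with a neighbourhood of $\del E_i$, and likewise with a neighbourhood of $\del E_i'$.

Let $X_2$ be obtained by twisting along all these circles, by diffeomorphisms $\psi_i$ and $\psi_i'$ of $A_i$. We choose them in Section \ref{choice}. For now we ask only that
\begin{equation}\label{matching}
\psi_i(k_4)=v_i\quad\text{and}\quad\psi_i'(k_4)=w_i\qquad\text{for } i\le m .
\end{equation}

Follow the vanishing cycle $v_i$ along its arc to $\del E_i$. By \eqref{matching}, on crossing this circle it becomes the curve $k_4$ in $S\x K$. Carry it along the $i$th handle of $S$ to $\del E_i'$. On crossing that circle it becomes $w_i$, and it continues to the $i$th negative critical point. Annular neighbourhoods of these curves in the leaves, over a thin neighbourhood of the whole path, form a piece $Z_i$ as in Section \ref{cancelling}.

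The pieces $Z_1,\dots,Z_m$ are disjoint and contain all the singular points. Replacing them gives a closed manifold $X_3$ with a \emph{nonsingular} foliation. It remains to choose the twists so that $X_3\cong M\#(S^2\x S^2)$.

\subsection{A surgery description}

Let $X'$ be obtained from $X_0$ by applying Lemma \ref{log} to the tori $T_i$, and adding genus along $C_0,\dots,C_g$ instead of $S$. We regard it only as a smooth manifold. It contains $Y$, and it does not depend on the twists.

Write $k_l^{(j)}$ for the frame in the copy $K^{(j)}$ of $K$ belonging to $C_j$. Let $\hat\Sigma$ be $\Sigma$ with $g+1$ discs replaced by the $K^{(j)}$. By Lemmas \ref{log} and \ref{position},
\begin{equation}\label{model}
X'\ \text{ is obtained from }\ \bigl(Y\cup(C\x\hat\Sigma)\bigr)\,\#\,g(S^1\x S^3)\ \text{ by surgery on }\alpha_1,\dots,\alpha_g .
\end{equation}
The generators of the summands $S^1\x S^3$ are the meridians $\mu_i$ of the $T_i$.

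The products $E_i\x A_i$ and $E_i'\x A_i$ embed disjointly in $X'$, with $K\subset A_i$ corresponding to $K^{(0)}$. Indeed, over these two discs the surfaces $C_0$ and $T_j$, for $j\ne i$, are horizontal. The surfaces $C_i$ and $T_i$ lie over the parts which were removed in forming $A_i$, and no other $C_j$ appears.

\begin{prop}\label{description}
The manifold $X_3$ is obtained from $X'$ by surgery on loops
\[
\ell_{i,l}\quad\text{and}\quad\ell'_{i,l}\qquad(1\le i\le g,\ 1\le l\le4),
\]
with $\ell'_{i,4}$ omitted for $i\le m$. Here $\ell_{i,l}$ is a product of conjugates of $\psi_i(k_l)$ and $(k_l^{(i)})^{-1}$, and $\ell'_{i,l}$ is a product of conjugates of $\psi'_i(k_l)$ and $(k_l^{(i)})^{-1}$.
\end{prop}

\begin{proof}
By Lemmas \ref{tube} and \ref{position}, $X_1$ is obtained from $X'$ by surgery on four loops over the interior of each $E_i$ and each $E_i'$. They are products of conjugates of $k_l^{(0)}$ and $(k_l^{(i)})^{-1}$.

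These surgeries are disjoint from the hypersurfaces along which we twist. So $X_2$ is obtained by the same surgeries from a twisted copy of $X'$. By Remark \ref{untwist}, this copy is diffeomorphic to $X'$. Over $E_i$ the diffeomorphism takes $k_l^{(0)}$ to $\psi_i(k_l)$ and fixes $k_l^{(i)}$, and similarly over $E_i'$. Hence $X_2$ is obtained from $X'$ by surgery on all $8g$ loops of the statement.

Finally, $X_3$ is obtained from $X_2$ by surgery on the $m$ matching spheres. The $i$th sphere runs through the tube over $E_i'$ as a cylinder on $k_4$. By Lemma \ref{tube} it meets the belt sphere of $\ell'_{i,4}$ transversally in one point, and it misses the belt spheres of the $\ell'_{j,4}$ for $j\ne i$. These $m$ pairs of surgeries therefore cancel.
\end{proof}

\subsection{Choosing the twists}\label{choice}

Since $r\ge h$, there is a map $\rho:\hat\Sigma\to F$ which is the identity on the boundary and collapses all the handles outside $\Sigma_0$. Let $\mathcal L$ be the list of $2r+4$ loops consisting of
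\[
k_1^{(0)},\dots,k_4^{(0)}\qquad\text{and}\qquad u\,\rho(u)^{-1},
\]
where $u$ runs through a standard basis of $\pi_1(\Sigma_0)$. These loops lie in every $A_i$. Reading indices modulo $g$, the surface $A_i$ also contains a curve parallel to $\beta_{i+1}$, and the circle $\mu_{i+1}$ about $x_{i+1}$.

Choose $\psi_i$ to carry the frame of $K$ to a frame of vanishing cycles, whose last curve is $v_i$ if $i\le m$. Vanishing cycles are null-homotopic in $Y\subset X'$. Hence
\begin{equation}\label{first loops}
\ell_{i,l}\ \text{ is freely homotopic to }\ (k_l^{(i)})^{-1}.
\end{equation}

To choose $\psi_i'$, first carry the frame of $K$ to a frame of vanishing cycles whose last curve is $w_i$ if $i\le m$. Then follow this by the diffeomorphism of Lemma \ref{slide}, for the homomorphism $\pi_1(A_i)\to\pi_1(X')$ and the elements
\[
\delta_{i,1}=\mu_{i+1},\qquad \delta_{i,2}=\beta_{i+1},\qquad\delta_{i,3},\qquad\delta_{i,4}.
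\]
We take $\delta_{i,4}=1$ for $i\le m$, so that \eqref{matching} holds. This leaves $2g-m$ of the elements $\delta_{i,3}$ and $\delta_{i,4}$ to be specified. By \eqref{count}, we may let them run exactly once through $\mathcal L$.

\begin{proof}[Proof of Theorem \ref{existence}]
Order the loops of Proposition \ref{description} by taking first all the $\ell_{i,l}$, then all the $\ell'_{i,1}$, then all the $\ell'_{i,2}$, and so on. By \eqref{first loops}, the first group kills $\pi_1(K^{(i)})$ for each $i\geq1$. Modulo these groups, $\ell'_{i,l}$ is conjugate to $\psi_i'(k_l)$. Modulo the earlier loops $\delta_{i,1},\dots,\delta_{i,l-1}$, this is in turn conjugate to $\delta_{i,l}^{\pm1}$. Also, modulo the $\mu_j$ and the groups $\pi_1(K^{(j)})$ with $j\ge1$, the curve $\beta_{i+1}$ in $A_i$ is conjugate to the corresponding curve of $\hat\Sigma$ in \eqref{model}.

By Lemma \ref{links} and \eqref{model}, $X_3$ is therefore obtained from
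\[
\bigl(Y\cup(C\x\hat\Sigma)\bigr)\,\#\,g(S^1\x S^3)
\]
by surgery on the loops $\mu_i$, $\alpha_i$, $\beta_i$ and $k_l^{(i)}$, for $1\le i\le g$, together with the loops of $\mathcal L$. The surgeries on the $\mu_i$ remove the summands $S^1\x S^3$, whatever their framings. The other loops are freely homotopic to the loops $u\,\rho(u)^{-1}$, as $u$ runs through a standard basis of $\pi_1(\hat\Sigma)$. By Lemma \ref{recognition}, $X_3\cong M\#(S^2\x S^2)$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}
The count \eqref{count} explains why the topology can be cancelled. Each generator $\gamma_i$ leaves behind two unwanted loops, $\beta_i$ and $\mu_i$. But the corresponding handle of $S$ supplies four surgeries which we are free to prescribe. A large Schottky group therefore has room to spare for the singular points.
\end{rem}

\section{Examples and the remaining signatures}\label{examples}

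\begin{cor}\label{two}
Let $M$ be a closed connected four-manifold with $\sigma(M)\equiv0\pmod4$. Then exactly one of $M\#(S^2\x S^2)$ and $M\#2(S^2\x S^2)$ has a generalized complex structure of type one.
\end{cor}

\begin{proof}
The Euler characteristic of $M$ is even, and each summand increases it by $2$.
\end{proof}

At most three blow-ups make any signature divisible by $4$, which gives the statement made in the introduction.

\begin{example}
The following simply connected manifolds have structures of type one:
\begin{itemize}
\item $k(S^2\x S^2)$, exactly when $k$ is odd;
\item $p\,K3\,\#\,q(S^2\x S^2)$ with $q\geq1$, exactly when $p+q$ is odd;
\item $p\,\CP^2\,\#\,q\,\overline{\CP}{}^2$ with $p\equiv q\pmod4$, exactly when $p$ is odd.
\end{itemize}
In the last family, the case $p=q=1$ is a sphere bundle, and every other case with $p$ odd splits off $S^2\x S^2$.

Those which have $b_2^+>1$ are connected sums of two manifolds with $b_2^+>0$. Their Seiberg--Witten invariants vanish, so they admit neither symplectic nor complex structures (see \cite{GS}). Thus a regular generalized complex structure, although locally a product of a complex and a symplectic structure, can exist on a simply connected manifold which has neither.
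\end{example}

\begin{example}
Every finitely presented group is the fundamental group of a closed four-manifold of signature zero. By Corollary \ref{two}, it is the fundamental group of a closed four-manifold with a transversely holomorphic foliation, and with a structure of type one. The corollary applies also to every closed oriented hyperbolic four-manifold, since these have signature zero.
\end{example}

\begin{rem}
Suppose that a closed four-manifold has a foliation, and let $t$ and $n$ be the Euler classes of its tangent and normal bundles. Both orientations are then almost complex, so \eqref{congruence} shows that $\sigma$ is even. Bott's vanishing theorem gives $n^2=0$, and hence $t^2=3\sigma$. If $n$ is divisible by two, then $t$ is characteristic and $\sigma$ is divisible by $4$. So in signature $2$ modulo $4$ the normal bundle cannot have a square root. The fibrations of Section \ref{singular} are then unavailable, since their positive and negative critical points cannot be equal in number, and a different starting point is needed.
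\end{rem}

\end{document}
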